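\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\renewcommand{\phi}{\varphi}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Projective Varieties with Few Pinch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

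\begin{document}

\begin{abstract}
Let $X\subset\P^N$ be a smooth non-degenerate variety of dimension $n$, with $N\geq 2n+1$, whose general projection to $\P^{2n-1}$ has a pinch point. The number of pinch points is known to be at least $2(N-2n+1)$. We prove that it is at least $3(N-2n+1)$ unless $X$ is a scroll over a curve, the Segre product $\P^1\times Q^{n-1}$, or one of four homogeneous Legendrian varieties. We deduce, in every dimension, the list of varieties attaining the first bound. This classification also holds for finitely ramified maps.
\end{abstract}

\maketitle

\section{Introduction}

A general linear projection of a smooth $n$-dimensional variety $X\subset\P^N$ to $\P^{2n-1}$ is an immersion away from finitely many \textit{pinch points}. Their number $\gamma_n$ is a projective character of $X$. It is nonzero exactly when the tangent variety $\Theta_X$ has dimension $2n$.

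For non-degenerate surfaces with $N\geq4$, Cartisano and Patel \cite{CP} proved that $\gamma_2\geq 2N-6$, and that only the rational normal scrolls attain the bound. They noticed that in higher dimension the product of a line and a smooth quadric has as few pinch points as a rational normal scroll. They asked for the sharp bound and the extremal varieties for all $n$ \cite[Problem 5.1]{CP}. We answer this question whenever $N>2n$, by means of a stronger inequality.

\begin{theorem}
\label{thm:simplified}
Let $X\subset\P^N$ be a smooth non-degenerate projective variety of dimension $n$, with $N\geq 2n+1$ and $\gamma_n\neq0$. Then
$$\gamma_n\geq 3(N-2n+1),$$
unless one of the following holds.
\begin{enumerate}
\item $X$ is a scroll of degree $d$ over a curve of genus $g$. In this case $\gamma_n=2d+2n(g-1)$.
\item $X$ is $\P^1\times Q^{n-1}\subset\P^{2n+1}$ with $n\geq3$, or one of
$$LG(3,6)\subset\P^{13},\qquad G(3,6)\subset\P^{19},\qquad OG(6,12)\subset\P^{31},\qquad E_7/P_7\subset\P^{55}.$$
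In this case $N=2n+1$ and $\gamma_n=4$.
\end{enumerate}
In particular, $\gamma_n=2(N-2n+1)$ if and only if $X$ is a rational normal scroll or appears in \textup{(2)}.
\end{theorem}

We call the varieties in (2) \textit{subadjoint}. The constant $3$ in this statement cannot be increased, because the Veronese surface in $\P^5$ has six pinch points.

\begin{remark} The theorem relates to earlier work as follows.
\begin{enumerate}
\item The inequality $\gamma_n\geq2(N-2n+1)$ is essentially due to Hernandez Gomez and Russo \cite{HR}. They prove that $\deg\Theta_X\geq2(N-\dim\Theta_X+1)$ when $\Theta_X$ differs from the secant variety. When the two coincide, a bound of Ciliberto and Russo \cite{CR} applies. To our knowledge, neither the equality cases nor a better bound were known for $n\geq3$ and $N>2n$. For $n=2$, Theorem \ref{thm:simplified} follows from \cite[Theorems 2.5 and 4.2]{CP}.

\item The case $N=2n$ is studied in \cite{HR}. There $\gamma_n=2$ forces $X$ to be the scroll $S(1,\dots,1,2)$ or an odd-dimensional prime Fano manifold of index $(n+1)/2$. Together with Theorem \ref{thm:simplified}, this settles \cite[Problem 5.1]{CP} for every even $n$. We do not classify these Fano manifolds.

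\item Ye \cite{Ye} classifies the Legendrian varieties whose dual, or equivalently tangent, variety is a quartic hypersurface. That work also uses the tangent cone of the quartic and Freudenthal triple systems. In our situation no symplectic form is given. We have to construct a skew form, and it may be degenerate.
\end{enumerate}
\end{remark}

We prove a more general statement, Theorem \ref{thm:main}, for the finitely ramified maps of \cite{CP}. Section \ref{sec:def} sets up notation, states that theorem, and records the results we quote. Section \ref{sec:proof} gives the proof, which studies the singularity of $\Theta_X$ along $X$. Section \ref{sec:near} treats near-minimal values of $\gamma_n$, and Section \ref{sec:questions} lists what remains open.

\section{Definitions and Conventions}
\label{sec:def}

Varieties are irreducible and defined over $\C$, and $\P^N=\P(V)$ is the space of lines in $V$. For $Y\subset\P^N$ of dimension $n$, we write $\wh Y\subset V$ for the affine cone and $\Sec Y$ for the secant variety. The embedded tangent space at a smooth point $y$ is $T_yY=\P(\wh T_y)$. We always put
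$$e=N-2n.$$

\begin{definition}
Let $Y\subset\P^N$ be a possibly singular variety of dimension $n$. Let $\eta$ be the projection of $\{(y,p): y\in Y_{\mathrm{sm}},\ p\in T_yY\}$ to $\P^N$, and let $\Theta=\Theta_Y$ be the closure of its image. We call $Y$ \textbf{admissible} if it is non-degenerate and $\dim\Theta=2n$. In that case we set
$$\tau(Y)=\deg\eta,\qquad \nu(Y)=\tau(Y)\deg\Theta,\qquad \mu(Y)=\tau(Y)\mult_y\Theta,$$
where $y\in Y$ is general.
\end{definition}

Thus $\nu(Y)$ counts the smooth points whose tangent space meets a general $\P^e$. It is unchanged by a general projection to $\P^M$ with $M\geq2n$.

\begin{definition}
Let $X$ be a smooth projective $n$-fold. Following \cite{CP}, a morphism $\phi:X\to\P^N$ is \textbf{uncrumpled} if it is birational onto a non-degenerate image $Y$ and is ramified at only finitely many points. We put $L=\phi^*\cO(1)$. We call $\phi$ a \textbf{scroll} if $X$ is a $\P^{n-1}$-bundle over a smooth curve and $L$ restricts to $\cO(1)$ on the fibers.
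\end{definition}

An uncrumpled map is finite, so $L$ is ample and $X$ is the normalization of $Y$. Let $\cT$ be the dual of the bundle of first principal parts of $L$. When $\phi$ is unramified, $\cT$ is the subbundle of $V\otimes\cO_X$ whose fibers are the tangent spaces $\wh T_x$. We define
$$\gamma_n=\deg\,[c(\cT)^{-1}]_n.$$
By the Thom--Porteous formula, this is the length of the ramification scheme of a general projection $X\to\P^{2n-1}$. For admissible $Y$, that scheme consists of $\nu(Y)$ reduced points and a part supported on the whole ramification locus of $\phi$. Therefore
\begin{equation}
\label{eq:gammanu}
\gamma_n\geq\nu(Y),\quad\text{with equality if and only if $\phi$ is unramified.}
\end{equation}

\begin{setting}[The Local Setting]
\label{setting}
Let $Y$ be admissible and let $y\in Y$ be general. Choose affine coordinates centered at $y$ in which $Y$ is the graph of
$$f=f_2+f_3+\cdots:(\C^n,0)\to\C^{N-n},$$
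with $f_k$ homogeneous of degree $k$. Let $\mathrm F_k$ be the space of degree $k$ terms of those hyperplane sections of $Y$ that vanish to order at least $k$ at $y$. These are the fundamental forms, and we write $\II=\mathrm F_2$ and $\III=\mathrm F_3$. Non-degeneracy gives $\sum_{k\geq2}\dim\mathrm F_k=N-n$.

In these coordinates
$$\eta(u,v)=\bigl(u+v,\ f(u)+df_u(v)\bigr).$$
The image of $d\eta$ at $(0,v)$ is $\C^n\times\operatorname{im}(df_2)_v$, so $f_2$ is generically finite. Hence
$$\cC_y=\C^n\times\overline{f_2(\C^n)}\subset\C^N$$
is a cone of dimension $2n$. If $\cC_y$ is linear, then it is the second osculating space at $y$ and $\dim\II=n$. Moreover, a basis of $\II$ is then algebraically independent, so the algebra $\C[\II]$ is a polynomial ring.
\end{setting}

We can now state the general form of our result.

\begin{theorem}
\label{thm:main}
Let $\phi:X\to\P^N$ be an uncrumpled map with admissible image, and assume $N\geq2n+1$.
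\begin{enumerate}
\item We have $\gamma_n\geq2(N-2n+1)$. Equality holds if and only if $\phi$ embeds $X$ as a rational normal scroll or as a subadjoint variety.
\item If $\phi$ is unramified and $\gamma_n<3(N-2n+1)$, then $\phi$ is a scroll or embeds $X$ as a subadjoint variety.
\end{enumerate}
\end{theorem}

Besides biduality, Terracini's lemma and the trisecant lemma, we quote the following results.

\begin{theorem}[Prolongation {\cite[\S1]{GH}}]
\label{thm:prolong}
At a general point of a projective variety, the partial derivatives of every element of $\mathrm F_{k+1}$ lie in $\mathrm F_k$.
\end{theorem}

\begin{theorem}[Varieties $3$-covered by twisted cubics {\cite[Theorem 5.7]{PR}}]
\label{thm:PR}
Let $X\subset\P^{2n+1}$ be a smooth non-degenerate $n$-fold which contains a twisted cubic through any three general points. Then $X$ is a rational normal scroll or a subadjoint variety.
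\end{theorem}

\begin{theorem}[Subadjoint varieties \cite{LM1,LM2}]
\label{thm:LM}
If $X\subset\P(V)$ is subadjoint, then the spaces $\wh T_x$ are Lagrangian for a symplectic form on $V$, and $\Theta_X$ is a quartic hypersurface.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first show that a small value of $\gamma_n$ forces $\mu(Y)=2$. The argument then splits according to whether the cubics in $\III$ have a repeated factor. We begin with two standard computations.

\begin{lemma}
\label{lem:numerics}
The number $\gamma_n$ is even. For a scroll of degree $d$ over a curve of genus $g$, it equals $2d+2n(g-1)$.
\end{lemma}

\begin{proof}
Let $E$ be the divisor of non-reduced subschemes in the Hilbert square $X^{[2]}$. Its class is divisible by $2$. Let $\xi$ be the hyperplane class on the $\P^1$-bundle $\P((L^{[2]})^\vee)$. The part of this bundle over $E$ maps birationally to $\P(\cT)$, compatibly with hyperplane classes. So $\gamma_n=\xi^{2n}\cdot E$ is even.

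For a scroll with fiber class $F$ and $\zeta=c_1(L)$, the relative Euler sequence gives $c(\cT)=(1-dF)(1-\zeta-(2g-2)F)$. Hence
$$\gamma_n=(\zeta+(2g-2)F)^n+dF\zeta^{n-1}=2d+2n(g-1).\qedhere$$
\end{proof}

\begin{lemma}
\label{lem:local}
In Setting \ref{setting}, the following hold.
\begin{enumerate}
\item $\cC_y$ is a component of the tangent cone of $\Theta$ at $y$, and $\mu(Y)\geq2\deg\cC_y$.
\item Suppose $\mu(Y)=2$ and $e\geq1$. Then $\cC_y$ is linear, $\III\neq0$ and $\tau(Y)=1$. For each $C\in\III$, the square $C^2$ equals an element $P_C\in\Sym^3\II\subset\C[\II]$.
\item Suppose in addition that $e=1$, and let $C$ span $\III$. Then the tangent cone of $\Theta$ at $y$ is twice the hyperplane $\cC_y$. If $P_C$ is square-free in $\C[\II]$, then $\Theta$ is normal at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\eta_\epsilon(\alpha,\beta)=\epsilon^{-2}\eta(\epsilon^2\alpha-\epsilon\beta,\epsilon\beta)$. Taylor expansion gives
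$$\eta_\epsilon(\alpha,\beta)=(\alpha,-f_2(\beta))+O(\epsilon).$$
So $\cC_y$ lies in the tangent cone, and it is a component for dimension reasons.

A general linear map $\pi:\C^N\to\C^{2n}$ has degree $\deg\cC_y$ on $\cC_y$. It also makes the germ $(\Theta,y)$ a branched cover of $(\C^{2n},0)$ of degree $\mult_y\Theta$. For general $c$, the equation $\pi\eta_0=c$ has at least $2\deg\cC_y$ solutions, because they come in pairs $(\alpha,\pm\beta)$, and all of them are non-degenerate. By the implicit function theorem they persist as solutions of $\pi\eta_\epsilon=c'$, for $\epsilon$ small and $c'$ near $c$. They give distinct points $(u,v)$ for which $\eta(u,v)$ is close to $y$ and lies over $\epsilon^2c'$. For general $c'$ there are at most $\tau(Y)\mult_y\Theta$ such points.

(2) By (1), $\cC_y$ is linear. Thus $\sum_{k\geq3}\dim\mathrm F_k=e>0$, and $\III\neq0$ by Theorem \ref{thm:prolong}. Given $0\neq C\in\III$, choose a linear form $s$ on $\C^{N-n}$ with $s\circ f=C+\cdots$. At the two points of $\Theta$ over $\epsilon^2c$ found in (1), the values of $s$ are
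$$s_\pm=\pm2\epsilon^3C(\beta)+O(\epsilon^4).$$
These differ, so $\mult_y\Theta=2$ and $\tau(Y)=1$, and the two points form a whole fiber of the cover. The symmetric expressions $\sigma=s_++s_-$ and $\Delta=(s_+-s_-)^2$ are therefore holomorphic functions on $(\C^{2n},0)$. Letting $\epsilon\to0$, we see that $\sigma$ has order at least $2$ and that $\Delta$ has order $3$. The initial form $\Delta_3$ of $\Delta$ satisfies
$$\Delta_3\bigl(\pi(\alpha,-f_2(\beta))\bigr)=16\,C(\beta)^2.$$
This produces $P_C$. It also identifies $\Delta_3$ with a multiple of $P_C$, after a linear change of variables.

(3) Now $(\pi,s)$ is a coordinate system, and $\Theta$ has local equation $(2s-\sigma)^2=\Delta$. Its initial form is $4s^2$. If $P_C$ is square-free, then so is $\Delta$. The hypersurface $\Theta$ is then regular in codimension one near $y$, hence normal at $y$.
\end{proof}

Induction by inner projection is the method of \cite{CP}, \cite{CR} and \cite{HR}. Part (1) of the next lemma recovers the known bound.

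\begin{lemma}
\label{lem:inner}
Let $Y$ be admissible with $e\geq1$, and let $Y_z\subset\P^{N-1}$ be its projection from a general point $z\in Y$.
\begin{enumerate}
\item $Y_z$ is admissible and $\nu(Y)=\nu(Y_z)+\mu(Y)$. Consequently $\nu(Y)\geq\mu(Y)+2e\geq2(e+1)$.
\item If $e\geq2$ and $\mu(Y)\geq3$, then $\nu(Y)\geq3(e+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertex of $\Theta\neq\P^N$ is a proper linear subspace, so it does not contain $z$. Hence the projection $\pi_z:\Theta\dashrightarrow\Theta_{Y_z}$ has some finite degree $k$, and
$$\deg\Theta=\mult_z\Theta+k\deg\Theta_{Y_z}.$$
By the trisecant lemma $Y\dashrightarrow Y_z$ is birational, so $\tau(Y_z)=k\tau(Y)$. This gives the formula. The inequality follows by induction from Lemma \ref{lem:local}(1), since $\nu=\mu$ when $e=0$.

(2) Suppose first that $\Sec Y\neq\Theta$. For general $y$, the line $yz$ is not contained in $\Theta$, so $\pi_z$ is finite on the germ $(\Theta,y)$. Compose it with a general linear map to $\C^{2n}$. The resulting finite germ has degree at least $\mult_y\Theta$ and at most $k\mult_{\pi_z(y)}\Theta_{Y_z}$. Thus $\mu(Y_z)\geq\mu(Y)$, and this holds for any $e\geq1$. When $e\geq2$, the $(2n+1)$-dimensional variety $\Sec Y$ is not a cone with vertex $z$, so $\Sec Y_z\neq\Theta_{Y_z}$. Induction gives
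\begin{equation}
\label{eq:slope}
\nu(Y)\geq(e+1)\,\mu(Y).
\end{equation}

Suppose next that $\Sec Y=\Theta$, a property inherited by $Y_z$. The tangent cone of $\Theta$ at $y$ contains the lines joining $y$ to $Y$. So it has a non-degenerate component, whose degree is at least $e+1$. If $\cC_y$ is linear, it is a second component. If not, then $\mu(Y)\geq4$. Hence $\mu(Y)\geq\min(4,e+2)$ whenever $e\geq1$. For $e\geq2$, part (1) now gives
$$\nu(Y)\geq4(e-1)+3+2\geq3(e+1).\qedhere$$
\end{proof}

\begin{lemma}
\label{lem:cubic}
Suppose $\mu(Y)=2$ and $e\geq1$, and let $0\neq C\in\III$. If $P_C$ is not square-free, or if $e\geq2$, then $C=\ell^2m$ for some linear forms $\ell$ and $m$.
\end{lemma}

\begin{proof}
Suppose $P_C=q_0q^2$ with $q_0,q\in\II$. Then $q_0=(C/q)^2$, so $C=\ell q$ for a linear form $\ell$ with $\ell^2=q_0$. By Theorem \ref{thm:prolong}, $\ell\,\partial_vq=\partial_vC-\ell(v)q$ lies in $\II$ for every $v$. Let $M$ be the span of $\ell$ and the forms $\partial_vq$. Then both $\ell M$ and $q$ lie in $\II\cap\Sym^2M$. This space has dimension at most $\dim M$, because a basis of it is algebraically independent. Hence $q\in\ell M$, as required.

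Now let $e\geq2$, and suppose that some $C'\in\III$ is not proportional to $C$. Then $2CC'=P_{C+C'}-P_C-P_{C'}$ lies in $\C[\II]$, so $P_CP_{C'}$ is a square in that ring. If $P_C$ were square-free it would divide $P_{C'}$, and $C'$ would be proportional to $C$. So the previous paragraph applies.

Finally, suppose $e\geq2$ and $\dim\III=1$. Then $\mathrm F_4\neq0$, by Theorem \ref{thm:prolong} and the equality $\sum_{k\geq3}\dim\mathrm F_k=e$. A nonzero quartic whose partial derivatives are all proportional is a fourth power. Thus $C$ is a cube.
\end{proof}

The next two propositions show that a repeated factor leads to a scroll. The first ends with a variant of the classical Kronecker--Castelnuovo argument on reducible tangent sections.

\begin{proposition}
\label{prop:dual}
Suppose $e=1$, $\mu(Y)=2$, and $\III$ is spanned by $C=\ell^2m$. Then there is a dominant rational map from $Y$ to a curve such that the tangent spaces of $Y$ along a general fiber lie in a common $\P^{2n-1}$.
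\end{proposition}

\begin{proof}
Let $h:Y\dashrightarrow\P(V^\vee)$ send $y$ to its osculating hyperplane $\cC_y$, and let $S$ be the closure of the image. By the description of $d\eta$ in Setting \ref{setting}, $h(y)$ is the tangent hyperplane of $\Theta$ at a general point of $T_yY$. So $S$ and $\Theta$ are dual varieties.

Choose local lifts to $V^\vee$ and $V$. The pairing $\langle h(x),x'\rangle$ vanishes to order $3$ along $x=x'$, and its initial form at $(y,y)$ is $C(x'-x)$. Hence $\partial_vh$ cuts on $Y$ a section which is singular at $y$, with quadratic term $-\partial_vC$. It follows that
\begin{equation}
\label{eq:perp}
T_yY\subset(T_sS)^\perp,\qquad\text{where } s=h(y).
\end{equation}
It also follows that $\ker dh_y=\{v:\partial_vC=0\}$. If $m$ is proportional to $\ell$, then $S$ is a curve, and \eqref{eq:perp} shows that $h$ is the required map.

Otherwise $S$ is a surface, and it is not a plane since its dual is a hypersurface. It suffices to show that $S$ is covered by lines. Indeed, we may then compose $h$ with a ruling of $S$. If $\Gamma$ is the line of the ruling through $s$, then \eqref{eq:perp} gives $T_yY\subset\Gamma^\perp\cong\P^{2n-1}$.

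Regard $y$ as a hyperplane in $\P(V^\vee)$. Its section of $S$ has a local equation $G_y$ at $s$ with initial form $-\ell^2m$. We claim that this singular point is not isolated. The conormal variety of $S_{\mathrm{sm}}$ is smooth of dimension $2n$ and maps birationally to $\Theta$. Its fiber over $y$ is defined by $G_y$ and its two partial derivatives, all of which lie in $\mathfrak m_s^2$. If $s$ were isolated in this fiber, the fiber would have length at least $3$ there. Composing with the double cover $\pi:(\Theta,y)\to(\C^{2n},0)$, we would get a finite map of smooth germs, of degree at most $2$, with a fiber of length at least $3$. This is impossible.

The section by $y$ therefore has a multiple component through $s$. In view of its initial form, it equals $2\Gamma+\Gamma'$, where $\Gamma$ is irreducible and smooth at $s$, while $\Gamma'$ passes through $s$ and does not contain $\Gamma$. Since $y$ is general, there is a local factorization $G_y=\lambda_y^2\kappa_y$ depending holomorphically on $y$, where $\lambda_y$ defines $\Gamma$. Differentiating in $y$ shows that every hyperplane $p\in T_yY$ contains $\Gamma$.

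Pass to a resolution of $S$, with hyperplane class $H$. A general $p\in T_yY$ is a general point of the dual hypersurface of $S$. So its section of $S_{\mathrm{sm}}$ has a single singular point, a node at $s$. Nor is the section singular at a point over $\Sing S$. Otherwise $p$ would lie on the dual variety of one of finitely many curves or points, and by biduality none of these duals contains $\Theta$. Hence $\Gamma\cdot(H-\Gamma)=1$. The section by $y$ gives $\Gamma\cdot(H-2\Gamma)\geq1$. Therefore
$$\Gamma\cdot H=2\,\Gamma\cdot(H-\Gamma)-\Gamma\cdot(H-2\Gamma)\leq1,$$
and $\Gamma$ is a line through the general point $s$.
\end{proof}

Up to this point $Y$ could have arbitrary singularities. We now use that it is the image of an immersion.

\begin{proposition}
\label{prop:linear}
Let $\phi$ be uncrumpled and unramified, with $Y$ admissible and $\tau(Y)=1$. Let $\rho:X\dashrightarrow B$ be a dominant map to a smooth projective curve. If the tangent spaces along a general fiber of $\rho$ lie in a $\P^{2n-1}$, then $\phi$ is a scroll.
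\end{proposition}

\begin{proof}
We may assume that $n\geq2$. By Stein factorization, we may also assume that the closure $F_b$ of a general fiber is irreducible. Let $\Pi_b\subset V$ be the $2n$-dimensional subspace containing $\wh T_x$ for all $x\in F_b$. Since $\tau(Y)=1$, the proper map from the total space of $\cT|_{F_b}$ to $\Pi_b$ is birational.

Let $A$ be the intersection of the $\Pi_b$ for general $b$. It has codimension at least $2$ in $\Pi_b$. Otherwise projection from $\P(A)$ would contract the general tangent space of $Y$ to a point. It would then contract $Y$, contrary to non-degeneracy. Each indeterminacy point $x$ of $\rho$ lies on every general $F_b$, and so satisfies $\wh T_x\subset A$.

Fix a general $b$ and a local coordinate $t$ on $B$ at $b$. Let $x\in F_b$ be a point where $\rho$ is defined, and let $a\in V$ be a nonzero vector over $\phi(x)$. A vector $p\in\wh T_x$ has a class $v\otimes a$ in $\wh T_x/\C a\cong T_{X,x}\otimes\C a$. Put
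$$R(x,p)=d(t\circ\rho)_x(v)\,a\in V.$$
This does not depend on the choice of $a$, and it is linear in $p$. Its values are dense in the cone over $\phi(F_b)$.

The map $R$ is regular on the whole preimage of $\Pi_b\setminus A$ in $\cT|_{F_b}$. By normality it descends to $\Pi_b\setminus A$, and then extends across $A$. Being homogeneous of degree one, it is a linear map $\Pi_b\to V$. Thus $\phi(F_b)$ is a linear $\P^{n-1}$, and the finite birational map $F_b\to\phi(F_b)$ is an isomorphism.

The normal bundle of $F_b$ in $X$ is $\cO(k)$, with $k\geq0$ because $F_b$ moves. It is a subbundle of a sum of copies of $\cO(1)$, so $k\leq1$. If $k=1$, then $\wh T_x$ is constant along $F_b$ and cannot sweep out $\Pi_b$. So $k=0$, general fibers are disjoint, and $\rho$ is a morphism. Every fiber has $L$-degree one, so it is integral and maps isomorphically onto a linear space. Hence $\phi$ is a scroll.
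\end{proof}

It remains to treat a cubic with no repeated factor. The operators in the following proof are Freudenthal's. We check their properties directly, because our skew form may be degenerate.

\begin{lemma}
\label{lem:torus}
Let $Z\subset\P(U)$ be a variety with $\Sec Z=\P(U)$. Let $\omega\neq0$ be a skew form on $U$, and let $\Psi:U^3\to U$ be a symmetric trilinear map. Suppose that for general $a\in\wh Z$ and all $v\in U$,
$$\omega(a,\wh T_a)=0\qquad\text{and}\qquad\Psi(a,a,v)=2\,\omega(a,v)\,a.$$
Then for general $a,b\in\wh Z$ there is a decomposition
$$U=\C a\oplus U_1\oplus U_{-1}\oplus\C b$$
such that the $\C^*$-action with weights $3,1,-1,-3$ preserves $Z$. The last three summands span $b^\perp=\ker\omega(\cdot,b)$.
\end{lemma}

\begin{proof}
Differentiating the second hypothesis gives
\begin{equation}
\label{eq:psi}
\Psi(a,w,v)=\omega(w,v)a+\omega(a,v)w\qquad\text{for }w\in\wh T_a.
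\end{equation}
For $u,v\in U$, define an endomorphism of $U$ by
$$D_{u,v}(w)=\Psi(u,v,w)-\omega(u,w)v-\omega(v,w)u.$$
Let $b,c\in\wh Z$ be general. By \eqref{eq:psi}, we have $D_{b,v}(c)=0$ for $v\in\wh T_b$, and $D_{b,v}(c)\in\wh T_c$ for $v\in\wh T_c$. Terracini's lemma gives $U=\wh T_b+\wh T_c$, and the vectors $b$ span $U$. So $D_{u,v}(c)\in\wh T_c$ for all $u$ and $v$. The flow of every $D_{u,v}$ therefore preserves $\wh Z$.

Scale $b$ so that $\omega(a,b)=1$, and put $D=D_{a,b}$. By \eqref{eq:psi},
$$D(w)=w+2\omega(w,b)a\quad(w\in\wh T_a),\qquad D(w)=-w+2\omega(w,a)b\quad(w\in\wh T_b).$$
Thus $D$ acts by $3,1,-1,-3$ on $\C a$, $U_1=\wh T_a\cap b^\perp$, $U_{-1}=\wh T_b\cap a^\perp$ and $\C b$, respectively. These four spaces span $\wh T_a+\wh T_b=U$, and the last three lie in $b^\perp$.
\end{proof}

\begin{proposition}
\label{prop:quartic}
Let $\phi$ be uncrumpled and unramified, with $Y$ admissible, $e=1$, $\nu(Y)=4$ and $\mu(Y)=2$. Let $C$ span $\III$, and suppose that $P_C$ is square-free. Then $\phi$ is an embedding, and three general points of $Y$ lie on a twisted cubic in $Y$.
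\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, $\tau(Y)=1$, so $\Theta$ is a quartic hypersurface. Let $Q$ be the symmetric $4$-linear form of its equation.

\textbf{Step 1: a skew form.} By Lemma \ref{lem:local}(3), for general $a\in\wh Y$ we have $6Q(a,a,v,v)=h_a(v)^2$, where $h_a$ is an equation of the osculating hyperplane. Choose $h_a$ holomorphically on a small connected open set of smooth points of $\wh Y$. The symmetry of $Q$ gives $h_a(b)=\pm h_b(a)$ there, with a constant sign. Letting $b$ run through a basis of $V$, we see that $h_a=\omega(a,\cdot)$ for a bilinear form $\omega$, which is symmetric or skew.

Along a general arc $a(t)$, the function $\omega(a(t),a(t'))$ vanishes to order exactly $3$ on $t=t'$. A symmetric function cannot do so. Hence $\omega$ is skew, and
\begin{equation}
\label{eq:Q}
6\,Q(a,a,v,w)=\omega(a,v)\,\omega(a,w)\qquad(a\in\wh Y,\ v,w\in V).
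\end{equation}
In particular, the quartic takes the value $\omega(a,b)^2$ at $a+b$ for $a,b\in\wh Y$. Thus $\Sec Y\neq\Theta$, and so $\Sec Y=\P(V)$.

\textbf{Step 2: $\wh\Theta$ is normal.} Let $K=\ker\omega$. By \eqref{eq:Q}, $Q(p,p,p,K)=0$ whenever $p=a+b$ with $a,b\in\wh Y$, and hence for all $p\in V$. So $Q$ descends to $U=V/K$. Then $\Theta$ is the cone over the tangent variety $\Theta_Z$ of the image $Z\subset\P(U)$ of $Y$.

On $U$ the form $\omega$ is non-degenerate, so we may define $\Psi$ by $\omega(\Psi(u,v,w),\cdot)=12\,Q(u,v,w,\cdot)$. By \eqref{eq:Q}, Lemma \ref{lem:torus} applies to $Z$. Its $\C^*$-actions preserve each component $\Sigma$ of $\Sing\Theta_Z$. Fix $[p]\in\Sigma$. For general $a$ and $b$ we have $\omega(p,b)\neq0$, so $[p]$ flows to $[a]$. Therefore $\Sigma\supset Z$.

It follows that every component of $\Sing\Theta$ contains $Y$. By Lemma \ref{lem:local}(3), $\Theta$ is normal at a general point of $Y$. So the hypersurface $\wh\Theta$ is regular in codimension one, and is normal.

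\textbf{Step 3: a $\C^*$-action on $Y$ itself.} Given $x\in X$ and $p\in\wh T_x$, take an arc in $X$ through $x$ with a lift $a(t)$ to $V\setminus0$ such that $a'(0)=p$. Evaluating at $t=0$, put
$$\psi(x,p)=\omega(a,a''')\,a.$$
Since $\omega(a,\cdot)$ kills all derivatives of order at most two, this depends only on $a(0)$ and $p$, and it is a cubic function of $p$ modulo $\C a(0)$. It is also unchanged when $a(t)$ is replaced by $\lambda a(t/\lambda)$. So $\psi$ is a morphism from the total space of $\cT$ to $V$.

The map $\cT\to\wh\Theta$ is proper and birational. By Step 2, $\psi$ descends to $\wh\Theta$, where it is homogeneous of degree three. Hence $\psi(x,p)=\Phi(p,p,p)$ for a symmetric trilinear map $\Phi:V^3\to V$. Invariance under $p\mapsto p+\lambda a$ gives $\Phi(a,\wh T_x,\wh T_x)=0$.

Differentiating $\Phi(a,a,a')=0$ along an arc gives $\Phi(a,a,a'')=0$. So for general $a$, the map $\Phi(a,a,\cdot)$ kills the osculating hyperplane $a^\perp$. Differentiating $\Phi(a,a,a'')=0$ and $\Phi(a,a',a')=0$ gives
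$$\Phi(a,a,a''')=-2\Phi(a,a',a'')=\Phi(a',a',a')=\omega(a,a''')\,a.$$
For a general arc $a'''\notin a^\perp$. Hence $\Phi(a,a,v)=\omega(a,v)a$ for all $v\in V$, and Lemma \ref{lem:torus} applies to $Y$ with $\Psi=2\Phi$.

For general $a,b\in\wh Y$ we obtain a $\C^*$-action on $V=\C a\oplus V_1\oplus V_{-1}\oplus\C b$ which preserves $Y$. A general $c\in\wh Y$ has four nonzero components. The closure of its orbit is thus a twisted cubic through $[a]$, $[b]$ and $[c]$.

\textbf{Step 4: $\phi$ is injective.} The action lifts to the normalization $X$. As $\phi$ is unramified, the pairs $(x_1,x_2)$ with $x_1\neq x_2$ and $\phi(x_1)=\phi(x_2)$ form a closed invariant subset of $X\times X$. Suppose it is nonempty. Then it contains a fixed pair $(x_1,x_2)$. Since $\phi$ is an isomorphism over neighborhoods of the general points $[a]$ and $[b]$, we may assume by symmetry that $\phi(x_i)=[c]$ with $c\in V_1$.

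General points of $Y$ tend to $[a]$ as the parameter of $\C^*$ tends to $\infty$. By the Bia{\l}ynicki-Birula decomposition \cite{BB}, the tangent space $T_{X,x_i}$ therefore has a positive weight. So some nonconstant orbit $O_i$ tends to $x_i$ as the parameter tends to $0$. The only nonconstant orbit of $\P(V)$ tending to $[c]$ in this way is $\{[c+\lambda a]:\lambda\neq0\}$. This orbit is the image of both $O_1$ and $O_2$, and it comes arbitrarily close to $[a]$. Hence $O_1=O_2$ and $x_1=x_2$, a contradiction. So $\phi$ is injective and unramified, and is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with (2), where $\gamma_n=\nu(Y)$ by \eqref{eq:gammanu}.

Suppose $e\geq2$. Lemma \ref{lem:inner}(2) gives $\mu(Y)=2$, so by Lemma \ref{lem:cubic} every cubic in $\III$ has a repeated factor. Compose $\phi$ with a general projection to $\P^{2n+1}$. The result is uncrumpled and unramified, with admissible image $Y'$. Since $Y'_z$ is a general projection of $Y_z$, Lemma \ref{lem:inner}(1) gives
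$$\mu(Y')=\nu(Y')-\nu(Y'_z)=\nu(Y)-\nu(Y_z)=2.$$
In particular $\tau(Y')=1$. The third fundamental form of $Y'$ is contained in that of $Y$. Propositions \ref{prop:dual} and \ref{prop:linear} show that $X\to Y'$ is a scroll, and hence so is $\phi$.

Suppose $e=1$. As $\gamma_n$ is even and less than $6$, Lemma \ref{lem:inner}(1) gives $\nu(Y)=4$ and $\mu(Y)=2$. Let $C$ span $\III$. If $P_C$ is not square-free, then $\phi$ is a scroll by Lemma \ref{lem:cubic} and Propositions \ref{prop:dual} and \ref{prop:linear}. If $P_C$ is square-free, then Proposition \ref{prop:quartic} and Theorem \ref{thm:PR} apply. This proves (2).

The inequality in (1) follows from \eqref{eq:gammanu} and Lemma \ref{lem:inner}(1). If equality holds, then $\phi$ is unramified and (2) applies. For a scroll, Lemma \ref{lem:numerics} turns the equality into $d+ng=N-n+1$. Since $d\geq N-n+1$, we get $g=0$ and $d=N-n+1$. Then $(X,L)$ comes from an ample vector bundle on $\P^1$, and $h^0(L)=d+n=N+1$. So $\phi$ embeds $X$ as a rational normal scroll.

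Conversely, rational normal scrolls attain equality by Lemma \ref{lem:numerics}. For a subadjoint variety, the symplectic form of Theorem \ref{thm:LM} identifies $\eta$ with the map from the conormal variety onto the dual hypersurface. This map is birational, so $\gamma_n=\deg\Theta=4$.
\end{proof}

Theorem \ref{thm:simplified} is the case of an embedding, combined with Lemma \ref{lem:numerics}.

\section{Near-minimal varieties}
\label{sec:near}

The gap between the two bounds grows with $N$. We thus obtain an analogue in every dimension of the classification of near-minimal surfaces in \cite[Theorem 4.2]{CP}.

\begin{theorem}
Let $i\geq1$, and let $X\subset\P^N$ be a smooth non-degenerate $n$-fold with $N\geq2n+2i$. Then $\gamma_n=2(N-2n+1)+2i$ if and only if $X$ is a scroll over a curve of some genus $g$ and $\deg X=N-n+1+i-ng$. In particular, $g\leq i/n$.
\end{theorem}

\begin{proof}
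The hypothesis on $N$ gives $2(e+1)+2i<3(e+1)$ and $e\geq2$. By Theorem \ref{thm:simplified}, a variety with this value of $\gamma_n$ is a scroll. Lemma \ref{lem:numerics} gives its degree, and also the converse. The last assertion follows from $\deg X\geq N-n+1$.
\end{proof}

\section{Further questions}
\label{sec:questions}

Our arguments use the third fundamental form, which vanishes for admissible varieties in $\P^{2n}$. In view of \cite{HR}, the following is all that remains of \cite[Problem 5.1]{CP}.

\begin{problem}
For odd $n$, list the prime Fano $n$-folds of index $(n+1)/2$ in $\P^{2n}$ with $\gamma_n=2$.
\end{problem}

The Veronese surface shows that the constant $3$ is optimal over the range $N\geq2n+1$. We do not know the best constant over the smaller range $N\geq2n+2$. For surfaces it is $4$, attained by del Pezzo surfaces \cite[Theorem 4.2]{CP}.

\begin{problem}
Let $X\subset\P^N$ be smooth and admissible with $N\geq2n+2$, and suppose that $X$ is not a scroll. Is $\gamma_n\geq4(N-2n+1)$?
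\end{problem}

The proof of Theorem \ref{thm:main} shows that such an $X$ has $\mu(X)\geq3$. When $\Sec X\neq\Theta_X$, inequality \eqref{eq:slope} therefore leaves only the case $\mu(X)=3$.

\end{document}
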